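\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\erf}{erf}

\title{Transference of radial Hardy inequalities to the lattice\\
in dimensions three and four\\ and its failure from dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which Euclidean Hardy inequalities keep their constant when the
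weight is sampled on $\Z^N$ and functions vanish at the origin. In
dimension three this holds for every weight that is a completely monotone
function of $|x|^2$. In dimension four it holds for all such weights after a
fixed finite number of terms is omitted, and without omission for bounded
weights on fine meshes. In every dimension $N\ge5$ there is such a weight
whose discretization has infinitely many negative eigenvalues. For weights
that are only nonincreasing we also find the exact threshold: all Hardy weights
above $\kappa|x|^{-2}$ transfer to the complement of a finite set if and only
if $\kappa>N(N-4)/4$. The proofs use a comparison of lattice and Newtonian
potentials, rearrangement, and the count of lattice points in balls.
\end{abstract}

\section{Introduction}

Let $N\ge3$. We call a nonincreasing function $W:(0,\infty)\to[0,\infty)$ a
\emph{Hardy weight on $\R^N$} if
\begin{equation}\label{eq:cont}
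 \int_{\R^N}|\nabla f|^2\dd x\ge\int_{\R^N}W(|x|^2)|f|^2\dd x
 \qquad(f\in C_c^\infty(\R^N)).
\end{equation}
The constant is included in $W$, so \eqref{eq:cont} says that $-\Delta-W$ has
no bound state. Hardy's own example is $W(s)=A_N/s$, where $A_N=(N-2)^2/4$.
Radial weights in general are characterized by an ordinary differential
equation; see \cite{GM}.

Put $X_N=\Z^N\setminus\{0\}$. The lattice counterpart of \eqref{eq:cont} is
\begin{equation}\label{eq:latt}
 \cE_N[u]:=\sum_{j=1}^N\sum_{n\in\Z^N}|u(n+e_j)-u(n)|^2
 \ge\sum_{n\in X_N}W(|n|^2)|u(n)|^2
\end{equation}
for finitely supported $u$ with $u(0)=0$. Here no reduction to one variable
is available. The basic question is whether \eqref{eq:cont} implies
\eqref{eq:latt}, or whether discretization can create bound states.

For the inverse-square weight the answer was found recently. Lizama
\cite{Lizama} proved \eqref{eq:latt} with $W(s)=A_N/s$ for $N=3,4$ and
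disproved it for $N\ge9$. Alpay obtained the case $N=3$ independently and then
settled $5\le N\le8$; see \cite{Alpay} and also \cite{Lizama2}. The best
coefficient for large $N$ is studied in \cite{Gupta,HuangYe}. A second line of
work constructs optimal weights from the graph itself \cite{KPP,KellerLemm};
it does not prescribe the weight. For general potentials, lattice and
continuum operators have been compared by interpolation \cite{RS,DSS}, but in
the direction needed here those comparisons lose a constant factor.

We obtain comparisons without loss for whole classes of weights. Recall that
$W$ is \emph{completely monotone} if $W(s)=\int_{[0,\infty)}e^{-as}\dd\mu(a)$
for a positive measure $\mu$. Inverse powers and the Gaussian, exponential,
Yukawa and Hulth\'en potentials are of this form, as are their sums and
products.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Every completely monotone Hardy weight on $\R^3$ satisfies
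\eqref{eq:latt}.
\item[(ii)] There are absolute constants $\varepsilon_0,R_0>0$ such that every
completely monotone Hardy weight on $\R^4$ satisfies \eqref{eq:latt} with the
terms $|n|\le R_0$ omitted on the right. If $W(1)\le\varepsilon_0$, no term
need be omitted.
\item[(iii)] For every $N\ge5$ there is a completely monotone Hardy weight on
$\R^N$ for which \eqref{eq:latt} is violated by functions supported outside
any prescribed ball.
\end{enumerate}
\end{theorem}

The sharp inequality on $\Z^3$ of Alpay and Lizama is the case $W(s)=1/(4s)$
of (i). Part (iii) shows that the survival of the inverse-square inequality in
dimensions five to eight depends on that particular weight. The next theorem
identifies the property which decides survival away from the origin. It
assumes no regularity beyond monotonicity. Set
\[
 \kappa_N:=A_N-1=\frac{N(N-4)}4 .
\]

\begin{theorem}\label{thm:threshold}
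Let $N\ge3$ and $0\le\kappa\le A_N$, and consider the Hardy weights on $\R^N$
with $W(s)\ge\kappa/s$ for all $s>0$.
\begin{enumerate}
\item[(i)] If $\kappa>\kappa_N$, there is $R=R(N,\kappa)$ such that all of them
satisfy \eqref{eq:latt} for every $u$ supported in $\{|n|>R\}$.
\item[(ii)] If $\kappa\le\kappa_N$, then for one of them \eqref{eq:latt} is
violated by functions supported outside any prescribed ball.
\end{enumerate}
\end{theorem}

Taking $\kappa=0$, we see that all Hardy weights transfer outside a finite
set exactly when $N=3$. The condition $\kappa>\kappa_N$ is also the condition
under which $-\Delta-\kappa|x|^{-2}$ is not essentially self-adjoint on
$C_c^\infty(\R^N\setminus\{0\})$ \cite[Theorem~X.11]{ReedSimon}.

Both theorems reflect a balance of two effects on a zero-energy state of size
$\ell$. Differences lower its kinetic energy by a relative amount of order
$\ell^{-2}$. An obstacle at the origin raises it by a relative amount of order
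$\ell^{-2\sqrt{A_N-\kappa}}$, which is $\ell^{2-N}$ when $\kappa=0$. In
dimension four the orders agree. The capacity of one lattice point then wins
for completely monotone weights, whereas for square wells it loses to the
irregularity of sums of four squares.

Section~2 reduces the positive assertions of Theorem~\ref{thm:main} to an
inequality between two potentials of a single Gaussian. Section~3 proves this
inequality. Gaussian superpositions were used in \cite{Lizama} to build trial
functions; here they produce supersolutions. Section~4 proves
Theorem~\ref{thm:threshold}(i), and Section~5 constructs the counterexamples.
Section~6 gives the spectral formulation and states what is left open.

\section{Preliminaries}

We write $r=|x|$ and $s=r^2$, and regard radial functions as functions of $s$.
Constants $c,C>0$ may change from line to line. Put
\[
 (Lu)(n)=\sum_{m\sim n}\bigl(u(n)-u(m)\bigr),\qquad
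 \omega(\xi)=\sum_{j=1}^N4\sin^2(\xi_j/2).
\]

\subsection{Green functions and supersolutions}

Let $G$ be the decaying solution of $LG=\delta_0$. We use the same letter for
convolution with $G$, and write $\cN=(-\Delta)^{-1}$ for the Newtonian
potential. The function $G$ is positive and satisfies
\cite[Theorem~4.3.1]{LawlerLimic}
\begin{equation}\label{eq:Gasym}
 G(n)=\frac{|n|^{2-N}}{(N-2)|\mathbb S^{N-1}|}+O(|n|^{-N}).
\end{equation}
With $\gamma=G/G(0)$, the Green operator of the walk killed at the origin is
\[
 G_Dv=Gv-(Gv)(0)\,\gamma .
\]
Its kernel is positive on $X_N\times X_N$. Moreover $(G_Dv)(0)=0$, and
$LG_Dv=v$ on $X_N$.

We use the maximum principle in the following form. If $Lw\ge0$ outside a
finite set $S$, $w\to0$ at infinity, and $w\ge0$ at the points of $S$ having a
neighbour outside $S$, then $w\ge0$ outside $S$. We also need the standard
supersolution criterion; compare \cite{KPP}.

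\begin{lemma}\label{lem:gs}
Let $w$ be positive on $\Omega\subset\Z^N$ and nonnegative at the neighbours of
$\Omega$. If $Lw\ge Vw$ on $\Omega$, then $\cE_N[u]\ge\sum V|u|^2$ for all $u$
with finite support in $\Omega$.
\end{lemma}

\begin{proof}
On an edge inside $\Omega$, with $t=w(m)/w(n)$, we have
$|u(n)-u(m)|^2\ge(1-t)|u(n)|^2+(1-t^{-1})|u(m)|^2$. An edge from $n\in\Omega$
to $m\notin\Omega$ contributes $|u(n)|^2\ge(1-t)|u(n)|^2$. Sum over the edges.
\end{proof}

\subsection{Euclidean Hardy weights}

Testing \eqref{eq:cont} with functions supported in the ball of radius
$\sqrt s$ shows that every Hardy weight satisfies
\begin{equation}\label{eq:K}
 W(s)\le K/s,\qquad K=K(N).
\end{equation}
For $f=r^{1-N/2}\varphi(\log r)$, the difference of the two sides of
\eqref{eq:cont} is $|\mathbb S^{N-1}|$ times
\begin{equation}\label{eq:Q}
 Q_W[\varphi]=\int_\R(\varphi'^2+q\varphi^2)\dd t,\qquad
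 q(t)=A_N-e^{2t}W(e^{2t}).
\end{equation}
By rearrangement, a nonincreasing $W\ge0$ with $sW(s)$ bounded is a Hardy
weight if and only if $Q_W\ge0$ on $H^1(\R)$.

For $a>0$ define
\[
 g_a=e^{-as},\qquad H_a=\cN g_a,\qquad U_a=G_Dg_a .
\]
We have $e^{t\Delta}g_a=b^{N/2}g_{ab}$ with $b=(1+4at)^{-1}$. Integration in
$t$ gives
\begin{equation}\label{eq:Ha}
 H_a=\frac1{4a}\int_0^1b^{N/2-2}g_{ab}\dd b .
\end{equation}

\begin{lemma}\label{lem:neumann}
Let $W$ be a Hardy weight, $0<\lambda<1$ and $b>0$. There are positive, finite,
nonincreasing functions $v,h$ of $s>0$ such that
\[
 h=\cN v,\qquad v=g_b+\lambda Wh .
\]
If $W$ is completely monotone, then $v=\int g_a\dd\mu(a)$ and
$h=\int H_a\dd\mu(a)$ for a positive measure $\mu$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cont}, the map $Tf=\cN(Wf)$ is a contraction of $\dot H^1(\R^N)$.
Hence $h=\sum_{k\ge0}\lambda^kT^kH_b$ converges in that space. Its terms are
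nonnegative, radial and nonincreasing, so the sum is finite for every $s>0$.
The identities follow by monotone convergence. Positive superpositions of
Gaussians are preserved by products and, by \eqref{eq:Ha}, by $\cN$. This gives
the last assertion.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $U_a\le H_a$ on $X_N$ for every $a>0$, then every completely monotone Hardy
weight on $\R^N$ satisfies \eqref{eq:latt}.
\end{proposition}

\begin{proof}
Take $v,h$ from Lemma~\ref{lem:neumann} and put $w=G_Dv$. On $X_N$ we have
$0<w\le h$, and hence $Lw=v\ge\lambda Ww$. Apply Lemma~\ref{lem:gs} and let
$\lambda\uparrow1$.
\end{proof}

\subsection{The two potentials of a Gaussian}

Let $\E_a$ denote expectation over $\xi\in\R^N$ with respect to the density
$(4\pi a)^{-N/2}e^{-|\xi|^2/4a}$, so that $g_a(x)=\E_a\cos(x\cdot\xi)$. By
Poisson summation, $Gg_a(n)=\E_a[\omega^{-1}\cos(n\cdot\xi)]$. Therefore
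\begin{equation}\label{eq:fourier}
 Gg_a(n)-H_a(n)=\E_a[\fm(\xi)\cos(n\cdot\xi)],\qquad
 \fm(\xi):=\frac1{\omega(\xi)}-\frac1{|\xi|^2}\ge0 .
\end{equation}

\section{Dimensions three and four}

In Sections 3.1--3.3 we take $N=3$. Then
\begin{equation}\label{eq:H3}
 H_a=M_a\frac{\erf(\sqrt a\,r)}r,\qquad M_a=\frac{\sqrt\pi}{4a^{3/2}},\qquad
 H_a(0)=\frac1{2a}.
\end{equation}
The values of $G$ near the origin are known in closed form \cite{GB}. In our
normalization, with errors below $10^{-5}$, they are
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
 |n|^2&0&1&2&3&4&5&6\\\hline
 \text{points}&1&6&12&8&6&24&24\\
 G(n)&.25273&.08606&.05519&.04358&.04289&.03593&.03197
\end{array}
\end{equation}

\subsection{Two radial barriers}

The next lemma uses the angular convexity argument of \cite[Section~2.3]{Lizama}.
We apply it along the axis for an upper barrier and along the diagonal for a
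lower one.

\begin{lemma}\label{lem:barrier}
Let $\phi=(s+5/4)^{-1/2}$. On $X_3$,
\[
 L\phi\ge\tfrac14(s+9/4)^{-5/2},\qquad \frac{0.28}{r}\le\gamma\le0.511\,\phi .
\]
\end{lemma}

\begin{proof}
Write $(1-z)^{-1/2}=\sum k_iz^i$ and $\cK(z)=\sum k_{2i}z^i$. The $k_i$ are
positive and decreasing. With $\sigma=s+1+\beta$, the sum of
$(|m|^2+\beta)^{-1/2}$ over the neighbours $m$ of $n$ equals
\begin{equation}\label{eq:neigh}
 2\sigma^{-1/2}\sum_{j=1}^3\cK(4n_j^2/\sigma^2).
\end{equation}
Take $\beta=5/4$, $t=1/\sigma$ and $z=4s/\sigma^2=4t(1-9t/4)$. Since
$(1-9t/4)^2\le1-z$,
\[
 2\sum_j\cK(4n_j^2/\sigma^2)\le4+2\cK(z)
 \le6+\frac34z+\frac{35}{64}\frac{z^2}{1-z}\le6+3t+2t^2 .
\]
On the other hand $6\sigma^{1/2}\phi=6(1-t)^{-1/2}\ge6+3t+\frac94t^2$. This
proves the first inequality. The upper bound for $\gamma$ holds at $s=1$ by
\eqref{eq:table}, and hence on $X_3$ by the maximum principle.

Next take $\beta=-1$ and $s>6$. By Jensen's inequality, \eqref{eq:neigh} is at
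least $6s^{-1/2}\cK(4/(3s))$. We have $(4/3)^ik_{2i}\ge k_i$, because
\[
 \frac{k_{2i+2}/k_{2i}}{k_{i+1}/k_i}=1-\frac1{(4i+2)^2}\ge\frac34 .
\]
Thus $L(s-1)^{-1/2}\le0$ for $s>6$. The points with $s\le6$ adjacent to this
region have $s=4,5,6$, and there $\gamma\sqrt{s-1}>0.28$ by \eqref{eq:table}.
The maximum principle gives $\gamma\ge0.28/\sqrt{s-1}$ for $s>6$. For
$1\le s\le6$ the table gives $r\gamma>0.29$.
\end{proof}

\subsection{The difference of the potentials at the origin}

\begin{lemma}\label{lem:defect}
One has $\fm\ge1/36$ on $\R^3$, and $\E_a\fm\le0.063$ for $0<a\le1$.
\end{lemma}

\begin{proof}
For all real $t$ we have $4\sin^2(t/2)\le t^2/(1+t^2/12)$. This is clear for
$t^2\ge6$, and otherwise follows from the positivity of the Laurent
coefficients of $\sin^{-2}$. The right side is concave in $t^2$, so
$\omega\le|\xi|^2/(1+|\xi|^2/36)$. This is the first assertion.

\emph{The case $a=1$.} By \eqref{eq:table},
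$\sum_{|n|^2\le6}G(n)e^{-|n|^2}<0.5622$. At all other points $G<0.043$ by the
maximum principle, and
\[
 \sum_{|n|^2>6}e^{-|n|^2}
 =\Bigl(\sum_{k\in\Z}e^{-k^2}\Bigr)^3-\sum_{|n|^2\le6}e^{-|n|^2}
 <5.5701-5.5606<0.01 .
\]
Hence $\E_1\fm=Gg_1(0)-\frac12<0.063$.

\emph{The case $a<1$.} Let $\bar\fm(k)$ be the mean of $\fm$ over $|\xi|=k$. We
claim that there is $k_0\ge0$ such that $\bar\fm\le0.063$ on $(0,k_0)$ and
$\bar\fm\ge0.063$ on $(k_0,\infty)$. The density of $\E_a$ with respect to
$\E_1$ is a decreasing function $D(k)$. The claim therefore gives
\[
 \E_a[\fm-0.063]\le D(k_0)\,\E_1[\fm-0.063]\le0 .
\]

To prove the claim, first let $k\ge\pi$. By Jensen's inequality,
\[
 \bar\fm(k)\ge\frac1{6(1-k^{-1}\sin k)}-\frac1{k^2}.
\]
For $k\ge4$ this is at least $\frac2{15}-\frac1{16}>0.07$. For $\pi\le k\le4$
use $1-k^{-1}\sin k\le2-\pi/k\le k/\pi$. The resulting bound
$\pi/(6k)-k^{-2}$ is concave in $1/k$ and exceeds $0.065$ at both endpoints.

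It remains to show that $\fm(k\theta)$ is nondecreasing in $k\in(0,\pi]$ for
each unit vector $\theta$. Put $b(t)=4t^{-2}\sin^2(t/2)$, $c(t)=t^{-1}\sin t$
and $\langle F\rangle=\sum_j\theta_j^2F(k\theta_j)$. Then
$\omega=k^2\langle b\rangle$ and $\partial_k\omega=2k\langle c\rangle$, so
$\partial_k\fm$ has the sign of
\begin{equation}\label{eq:sign}
 \langle b\rangle^2-\langle c\rangle=\langle1-b\rangle^2-\langle c-2b+1\rangle .
\end{equation}
For $t^2\le10$ the alternating Taylor series give
\[
 \frac{1-b}{t^2}\ge\frac1{12}-\frac{t^2}{360}+\frac{t^4}{20160}
 -\frac{t^6}{1814400}\ge0.059,\qquad c-2b+1\le\frac{t^4}{360}.
\]
Let $p=\sum_{i<j}\theta_i^2\theta_j^2$. Then $\sum\theta_j^4=1-2p$, and
\[
 \sum\theta_j^6=1-3p+3(\theta_1\theta_2\theta_3)^2\le1-3p+p^2
 =\tfrac54(1-2p)^2-(2p-\tfrac12)^2 .
\]
Since $0.059^2>\frac54\cdot\frac1{360}$, the expression \eqref{eq:sign} is
nonnegative.
\end{proof}

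\subsection{The three-dimensional comparison}

Lemma~\ref{lem:defect} controls $U_a$ up to distance $3/a$. Beyond that
distance the Gaussian is so small that the barrier $\phi$ can be used.

\begin{proposition}\label{prop:N3}
For every $a>0$ one has $U_a\le H_a$ on $X_3$.
\end{proposition}

\begin{proof}
Suppose first that $a\le1$, and put $d=\E_a\fm$. Since $\fm-1/36\ge0$,
formula \eqref{eq:fourier} gives $Gg_a-H_a-g_a/36\le d-1/36$. Hence
\[
 U_a-H_a\le d-\frac1{36}+\frac{g_a}{36}-\gamma\Bigl(\frac1{2a}+d\Bigr).
\]
As $\gamma\le1$, we may replace $d$ by $0.063$. Put $x=ar$, so that
$g_a\le e^{-x^2}$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:inner}
 x(U_a-H_a)\le0.0353\,x+\frac{xe^{-x^2}}{36}-0.14-0.017\,a .
\end{equation}
The second term is less than $0.012$. Thus $U_a\le H_a$ for $r\le3/a$.

A point of this ball with a neighbour outside it has $2\le x\le3$. By
\eqref{eq:H3}, $H_a-M_a\phi\le5M_a/(8r^3)$. At such a point \eqref{eq:inner}
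therefore gives
\[
 x(U_a-M_a\phi)\le0.0353\,x+0.0011-0.14+a\Bigl(\frac{0.277}{x^2}-0.017\Bigr).
\]
The right side increases with $a$ and is convex in $x$. For $a=1$ it is below
$-0.01$ at $x=2$ and at $x=3$. Hence $U_a\le M_a\phi$ at these points.

For $r>3/a$ we have $r>3$ and $as>3r$. Since $M_a>0.443$ and
$s+9/4\le5s/4$,
\[
 L(M_a\phi)\ge0.06\,r^{-5}\ge e^{-3r}\ge g_a=LU_a .
\]
The maximum principle gives $U_a\le M_a\phi$ for $r>3/a$. In the same region
\[
 1-\erf(\sqrt a\,r)\le e^{-as}\le e^{-3r}\le\frac1{2s}
 \le\frac{5/8}{s+5/4}\le1-r\phi ,
\]
so $M_a\phi\le H_a$. This completes the case $a\le1$.

Now let $a=1+t$ with $t>0$. On $X_3$ we have $G_D\ind_{\{|n|=1\}}=\gamma$, so
the first shell contributes $e^{-1}\gamma$ to $U_1$. We also have
$2e^{-1}\gamma\le0.376\,\phi\le H_1$, since $H_1>0.37$ at $r=1$ and
$H_1>0.42/r$ for $r\ge\sqrt2$. All other shells have $s\ge2$. Consequently
\[
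 U_a\le e^{-t}e^{-1}\gamma+e^{-2t}(H_1-e^{-1}\gamma)
 \le\tfrac12(e^{-t}+e^{-2t})H_1 .
\]
The logarithmic derivative of $(1+t)^{3/2}(e^{-t}+e^{-2t})$ is
$\frac3{2(1+t)}-1-\frac1{1+e^t}$. It is negative for $t\ge\frac12$, and for
$t\le\frac12$ it is at most $(\frac12-t)-(\frac12-\frac t4)\le0$. Hence
$U_a\le a^{-3/2}H_1\le H_a$, by \eqref{eq:H3}.
\end{proof}

Propositions~\ref{prop:reduction} and \ref{prop:N3} prove
Theorem~\ref{thm:main}(i). The constants obtained are the best ones valid for
all mesh sizes.

\begin{corollary}\label{cor:sharp}
A completely monotone $W$ is a Hardy weight on $\R^3$ if and only if
\[
 \cE_3[u]\ge\sum_{n\ne0}\varepsilon^2W(\varepsilon^2|n|^2)|u(n)|^2
\]
for all $\varepsilon>0$ and all finitely supported $u$ with $u(0)=0$.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:cont} is preserved by this scaling, which gives
necessity. For sufficiency take $u(n)=f(\varepsilon n)$ with
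$f\in C_c^\infty(\R^3\setminus\{0\})$ and let $\varepsilon\to0$. Such $f$ are
dense in $\dot H^1$, and Fatou's lemma finishes the proof.
\end{proof}

For example, \eqref{eq:latt} holds on $\Z^3$ with the weights
\[
 \frac{(1+\alpha)\beta|n|^{\alpha-2}}{(\beta+|n|^\alpha)^2}\quad(0<\alpha\le2),
 \qquad\quad\frac{\beta^2}{e^{\beta|n|}-1},
\]
for every $\beta>0$. In neither case can the weight be multiplied by a factor
greater than one independent of $\beta$. The corresponding Euclidean extremals
are $(\beta+r^\alpha)^{-1/\alpha}$ and $(1-e^{-\beta r})/r$.

\subsection{The four-dimensional comparison}

For $N=4$ we have $H_a=(1-e^{-as})/(4a^2s)$. The discretization error and the
effect of the origin now have the same order, so their constants must be
compared. The return probability of simple random walk on $\Z^4$ is
$p_4=0.1932\ldots$ \cite[Section~5.9]{Finch}. Hence $G(0)=1/(8(1-p_4))<0.16$,
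and \eqref{eq:Gasym} gives
\begin{equation}\label{eq:cap}
 \lim_{|n|\to\infty}s\gamma=\frac1{4\pi^2G(0)}>0.155 .
\end{equation}

\begin{proposition}\label{prop:N4}
There are $a_0,c_0\in(0,1)$ such that $U_a\le H_a-c_0H_a(0)/s$ on $X_4$
whenever $0<a\le a_0$.
\end{proposition}

\begin{proof}
Put $h_0=H_a(0)=1/(4a)$ and $\fm_0=\sum_j\xi_j^4/(12|\xi|^4)$. For $|\xi|\le1$
we have $\fm-\fm_0=O(|\xi|^2)$. Elsewhere $|\fm-\fm_0|$ is bounded by the
periodic, locally integrable function $2+1/\omega$. Thus
$\E_a|\fm-\fm_0|\to0$ as $a\to0$.

Use $|\xi|^{-4}=\int_0^\infty te^{-t|\xi|^2}\dd t$ and the formula for
$e^{t\Delta}g_a$. With $z_j=abn_j^2$ and $z=abs$, this gives
\[
 \E_a[\fm_0\cos(n\cdot\xi)]
 =\frac1{12}\int_0^1b(1-b)\Bigl(\sum_jz_j^2-3z+3\Bigr)e^{-z}\dd b .
\]
Here $\sum z_j^2\le z^2$, and $z(z^2-3z+3)=1+(z-1)^3\le\frac34e^z$. The last
inequality follows by monotonicity on $[0,0.3]$, $[0.3,1]$ and $[1,2]$, and
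from $(z-1)^3e^{-z}\le27e^{-4}$ for $z\ge2$. Since $b=z/(as)$, the displayed
expression is at most $1/(32as)=h_0/(8s)$. Also $Gg_a(0)\ge h_0$. Therefore,
uniformly on $X_4$,
\begin{equation}\label{eq:N4inner}
 U_a-H_a\le\min\Bigl\{\frac1{12},\frac{h_0}{8s}\Bigr\}-h_0\gamma+o(1)
 \qquad(a\to0).
\end{equation}

For large $s$ we use the barrier
\[
 w=H_a-\frac{h_0}s\Bigl(0.01+\frac B{as}\Bigr).
\]
The fourth derivatives of $H_a$ are $O(a^{-2}s^{-3})$. Moreover
$Ls^{-1}=O(s^{-3})$ and $-Ls^{-2}=8s^{-3}+O(s^{-4})$. By Taylor's formula there
are absolute constants $B,s_1$ such that $Lw\ge g_a$ for $s\ge s_1$ and
$a\le1$. By \eqref{eq:cap} we may assume that $s\gamma\ge0.155$ for
$s\ge s_1$.

Let $Z=200B$ and let $a$ be small. For $s<s_1$, \eqref{eq:N4inner} gives
$U_a\le H_a-h_0\gamma/2$. For $s_1\le s\le Z/a$ we have $h_0/s\ge1/(4Z)$, so
\eqref{eq:N4inner} gives $U_a\le H_a-0.02\,h_0/s$. In particular $U_a\le w$ for
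$Z/(2a)\le s\le Z/a$. By the maximum principle,
$U_a\le w\le H_a-0.01\,h_0/s$ for $s>Z/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $R\ge0$ put
\[
 C_R=\sup_n|n|^2\sum_{|m|>R}G(n-m)e^{-a_0(|m|^2-1)} .
\]
By \eqref{eq:Gasym}, $|n|^2G(n-m)\le C(1+|m|^2)$. Hence $C_R$ is finite and
tends to zero as $R\to\infty$. Suppose that $C_RW(1)<c_0$. This holds with
$R=0$ if $W(1)$ is small, and by \eqref{eq:K} it holds for every $W$ if $R$ is
a large absolute constant.

Take $v,h$ from Lemma~\ref{lem:neumann}. Since
$v(1)/h(1)\le W(1)+g_b(1)/H_b(1)$, a small $b$ ensures $C_Rv(1)\le c_0h(1)$.
Split $v=v_1+v_2$ and $h=h_1+h_2$ according to whether $a\le a_0$ or $a>a_0$.
For $s\ge1$ we have $v_2(s)\le v(1)e^{-a_0(s-1)}$ and $h_2(s)\ge h_2(1)/s$.
By Proposition~\ref{prop:N4}, the function $w=G_D(v\ind_{\{|n|>R\}})$ satisfies
\[
 0<w\le h_1-\frac{c_0h_1(1)}s+\frac{C_Rv(1)}s
 \le h-\frac{c_0h(1)-C_Rv(1)}s\le h\quad\text{on }X_4 .
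\]
Thus $Lw\ge\lambda W\ind_{\{|n|>R\}}w$. Apply Lemma~\ref{lem:gs} and let
$\lambda\uparrow1$.
\end{proof}

\section{Monotone weights}

\subsection{Dimension three}

For a general Hardy weight, indicators of balls take the place of Gaussians.

\begin{proposition}\label{prop:mono3}
There is $R$ such that every Hardy weight on $\R^3$ satisfies \eqref{eq:latt}
for $u$ supported in $\{|n|>R\}$.
\end{proposition}

\begin{proof}
Let $B$ be an open or closed ball of radius $\rho\ge1$ centred at the origin,
and let $n\ne0$. By \eqref{eq:Gasym}, $G(n-m)$ differs from the Newtonian
potential at $n$ of the unit cube centred at $m$ by $O((1+|n-m|)^{-2})$. The
sum of these errors over $m\in B$ is $O(\rho^2/|n|)$. The cubes lie in the
ball of radius $\rho+1$, and the potential of the shell
$\rho\le|x|\le\rho+1$ is also $O(\rho^2/|n|)$. Hence, for an absolute $C_1$,
\[
 w_B:=G\ind_B-C_1\rho^2G\le\cN\ind_B\quad\text{on }X_3 .
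\]
Furthermore
$G\ind_B(n)\ge c\rho^3/(\rho+|n|)\ge c\min\{\rho,|n|\}\rho^2G(n)$. We can
therefore fix $R>2$ so that $w_B(n)>0$ whenever $\rho\ge R$ and $|n|>R-1$.

Take $v,h$ from Lemma~\ref{lem:neumann} and put $B_\tau=\{v>\tau\}$. Let $w$
be the integral of $w_{B_\tau}$ over those $\tau>0$ for which $B_\tau$ has
radius at least $R$. Then $0<w\le h$ for $|n|>R-1$, and
$Lw=v\ge\lambda Ww$ for $|n|>R$. Lemma~\ref{lem:gs} and $\lambda\uparrow1$
finish the proof.
\end{proof}

\subsection{Lattice points in balls}

Let $P_N(x)$ be the number of $n\in\Z^N$ with $|n|^2\le x$, minus the volume of
the ball of radius $\sqrt x$. The following facts are known; for a
quantitative form of the last one see \cite{AP}. We include a short proof.

\begin{lemma}\label{lem:count}
For $N\ge4$ and $x\ge2$ one has $P_N(x)=O(x^{N/2-1}\log x)$. Moreover,
\[
 \int_0^xP_4(t)\dd t=O(x^2),\qquad\limsup_{x\to\infty}\frac{P_4(x)}x=+\infty .
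\]
\end{lemma}

\begin{proof}
By Jacobi's theorem, $k\ge1$ has $8\sum_{dj=k}c_dj$ representations as a sum of
four squares, where $c_d=-3$ if $4\mid d$ and $c_d=1$ otherwise. Sum over
$k\le x$ and put $\psi(t)=t-\lfloor t\rfloor-\frac12$. Since
$4\sum c_d/d^2=\pi^2/2$, we obtain
\[
 P_4(x)=-8x\sum_{d\le x}\frac{c_d}d\,\psi(x/d)+O(x).
\]
This gives the first bound for $N=4$. It also gives the integral bound, because
$\int_d^xt\psi(t/d)\dd t=O(xd)$. For $N\ge5$ we sum over the last coordinate
and use induction. Here $\sum_k(x-k^2)_+^{(N-1)/2}$ differs from the
corresponding integral by $O(x^{N/2-1})$, by the trapezoidal rule.

Finally fix an odd integer $q\ge1$, and average $P_4(x)/x$ over $x=kq$ with
$J<k\le2J$. The partial sums of $c_d$ are bounded, so by partial summation the
terms $d>J$ contribute $O(q/J)$. For $d\le J$ the average of $\psi(kq/d)$ is
$-\gcd(q,d)/(2d)+O(d/J)$. For large $J$ the average of $P_4(x)/x$ is therefore
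\[
 4\sum_{d\ge1}\frac{c_d\gcd(q,d)}{d^2}+O(1)
 =3\sum_{d\ge1}\frac{\gcd(q,d)}{d^2}+O(1)\ge3\sum_{d\mid q}\frac1d-C,
\]
with $C$ absolute. The last sum is unbounded over odd $q$.
\end{proof}

\subsection{Weights above the threshold}

For a lattice function $V$, let $\widetilde V$ equal $V(n)$ on the unit cube
centred at $n$. This extension is the one used in \cite{RS}. The next lemma
replaces the loss of a constant factor by a quadratic correction.

\begin{lemma}\label{lem:cube}
Let $0<V\le1$ on $\Z^N$. Suppose that
$\int(\widetilde V+\widetilde V^2)f^2\le\int|\nabla f|^2$ for all real
$f\in C_c^\infty(\R^N)$. Then $\sum V|u|^2\le\cE_N[u]$ for all finitely
supported $u$.
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Put $w=Vu$. On $[-\pi,\pi]^N$ we have
$|\xi|^2-\omega\le|\xi|^4/12$ and $\omega\ge4|\xi|^2/\pi^2$. Hence
\[
 \frac1\omega-\frac1{|\xi|^2}\prod_j\frac{4\sin^2(\xi_j/2)}{\xi_j^2}
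 \le\frac{\pi^2}{48}+\frac1{12}<\frac12 .
\]
Plancherel's theorem and the dual form of the hypothesis give
\[
 \langle w,Gw\rangle\le\int\widetilde w\,\cN\widetilde w+\frac12\sum w^2
 \le\sum\Bigl(\frac1{V+V^2}+\frac12\Bigr)w^2\le\sum\frac{w^2}V=\sum Vu^2 .
\]
The result follows from
$(\sum Vu^2)^2=\langle w,u\rangle^2\le\langle w,Gw\rangle\,\cE_N[u]$.
\end{proof}

\begin{proposition}\label{prop:above}
Let $N\ge4$ and $\kappa_N<\kappa\le A_N$. There is $R=R(N,\kappa)$ such that,
for every Hardy weight $W\ge\kappa/s$, the weight
$W_R=\min\{W,\kappa R^{-2}\}$ satisfies \eqref{eq:latt}.
\end{proposition}

\begin{proof}
We have $\kappa>0$ and $\nu:=\sqrt{A_N-\kappa}<1$. Fix $\delta\in(2\nu,2)$.
All constants below depend only on $N$ and $\kappa$. Take $R\ge2$ so large that
$W_R\le1$, and put $Y=W_R+W_R^2$. These functions are constant for
$0<s\le R^2$, and we give them the same values at $s=0$. We verify the
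hypothesis of Lemma~\ref{lem:cube} for $V(n)=W_R(|n|^2)$.

\emph{Rearrangement.} Let $F$ be the symmetric decreasing rearrangement of
$|f|$, so that $\int|\nabla F|^2\le\int|\nabla f|^2$. For $0<\tau<Y(0)$ the
set $\{Y(|x|^2)>\tau\}$ is a ball of some radius $\rho\ge R$. By
Lemma~\ref{lem:count}, the measure of $\{\widetilde Y>\tau\}$ exceeds the
volume of this ball by at most $C\rho^{N-\delta}$. Since $F$ is nonincreasing,
\[
 \int_{\{\widetilde Y>\tau\}}f^2\le\int_{r<\rho}F^2
 +C\int_{\rho/2<r<\rho}r^{-\delta}F^2 .
\]
Integration in $\tau$ gives
$\int\widetilde Yf^2\le\int Y(1+Cr^{-\delta}\ind_{\{r>R/2\}})F^2$. For
$r\le R/2$ we have $Y\le2\kappa R^{-2}\le W-\kappa/(2r^2)$. For $r>R/2$,
\eqref{eq:K} gives $Y(1+Cr^{-\delta})\le W+Cr^{-2-\delta}$. Write
$F=r^{1-N/2}\varphi(\log r)$ and $t_0=\log(R/2)$. It now suffices to prove
\begin{equation}\label{eq:goal}
 Q_W[\varphi]+\frac\kappa2\int_{-\infty}^{t_0}\varphi^2\dd t
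 \ge C\int_{t_0}^\infty e^{-\delta t}\varphi^2\dd t .
\end{equation}

\emph{A one-dimensional estimate.} Since $Q_W\ge0$, Sturm's theory provides a
positive solution of $y''=qy$ on $\R$. Its logarithmic derivative $p$ satisfies
$p'=q-p^2\le\nu^2-p^2$. If $|p|>\nu$ at some point, then $p$ blows up in finite
time in one direction. Hence $|p|\le\nu$. Also
$Q_W[\varphi]=\int(\varphi'-p\varphi)^2$. By variation of constants, for
$t_0-1<t'<t_0<t$,
\[
 |\varphi(t)|\le e^{\nu(t-t_0+1)}
 \Bigl(|\varphi(t')|+\sqrt{(t-t_0+1)Q_W[\varphi]}\Bigr).
\]
Square this, average over $t'$, and use $\delta>2\nu$. We find
\[
 \int_{t_0}^\infty e^{-\delta t}\varphi^2\dd t
 \le CR^{-\delta}\Bigl(Q_W[\varphi]+\int_{t_0-1}^{t_0}\varphi^2\dd t\Bigr).
\]
This implies \eqref{eq:goal} when $R$ is large.
\end{proof}

\section{Failure at the threshold}

Throughout this section $N\ge4$. We build a Hardy weight by adding to
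$\kappa_N/s$ a sequence of almost critical wells of widely separated sizes.

By \eqref{eq:Q}, for bounded nonincreasing $V\ge0$ of rapid decay,
$\kappa_N/s+V$ is a Hardy weight exactly when
\[
 \int_\R e^{2t}V(e^{2t})\varphi^2\dd t\le\int_\R(\varphi'^2+\varphi^2)\dd t .
\]
The left side is the form of a compact nonnegative operator $T[V]$ on
$H^1(\R)$, and the condition reads $\|T[V]\|\le1$. From now on let
\[
 V(s)=\beta e^{-s}\quad(N\ge5),\qquad V(s)=\beta\ind_{\{s\le1\}}\quad(N=4),
\]
with $\beta$ chosen so that $\|T[V]\|=1$. Put $V_\ell(s)=\ell^{-2}V(s/\ell^2)$.

The eigenvalue $1$ of $T[V]$ is simple and has a positive eigenfunction
$y(t)=e^t\Phi(e^{2t})$. Here $\Phi$ is the solution of $4(s\Phi)''=-V\Phi$ that
is regular at zero, with $\Phi(0)=1$. Since $y\in H^1$, the function $s\Phi$
tends to a constant at infinity, and its derivatives decay exponentially. Thus
\begin{equation}\label{eq:Phi}
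 |\Phi^{(k)}(s)|\le C_k(1+s)^{-1-k}\qquad(k\ge0).
\end{equation}
For $N=4$ this holds on each side of $s=1$, and $\Phi$ is $C^1$ across that
point.

\subsection{A single scale}

\begin{lemma}\label{lem:single}
Let $R,\Lambda\ge1$. There are arbitrarily large $\ell$ for which some $u$ with
finite support in $\{|n|>R\}$ satisfies
\[
 \cE_N[u]<\sum_n\Bigl(\frac{\kappa_N}{|n|^2}
 +(1-\Lambda\ell^{-2})V_\ell(|n|^2)\Bigr)u(n)^2 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $R$ but not on $\ell$. Put
$\mathcal V=\kappa_N/s+V_\ell$ and $h=r^{2-N/2}\Phi(s/\ell^2)$, so that
$-\Delta h=\mathcal Vh$ away from the origin. Let $f=\chi h$, where $\chi$ is
smooth, vanishes for $r\le R$ and equals one for $r\ge2R$. Integration by parts
gives
\begin{equation}\label{eq:zero}
 \int(|\nabla f|^2-\mathcal Vf^2)=\int h^2|\nabla\chi|^2=O(1).
\end{equation}
Also $\sum V_\ell f^2=O(\ell^2)$. For fixed $\ell$, both $\cE_N[f]$ and
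$\sum f^2/|n|^2$ are finite, so smooth truncations at infinity approximate $f$
in all the forms involved. It therefore suffices to show that
$\cE_N[f]-\sum\mathcal Vf^2\to-\infty$ along a sequence $\ell\to\infty$. Write
$F_j(x)=|f(x+e_j)-f(x)|^2$.

\emph{The case $N\ge5$.} By \eqref{eq:Phi},
$|D^kf|\le Cr^{2-N/2-k}(1+r/\ell)^{-2}$. The derivatives of order $N+1$ of $F_j$
and of $\mathcal Vf^2$ are thus bounded in $L^1$. By Poisson summation, the
lattice sums of these functions differ from their integrals by $O(1)$. Since
$4\sin^2(t/2)\le t^2-t^4/12+t^6/360$, Plancherel's theorem gives
\[
 \sum_j\int F_j\le\int|\nabla f|^2-\frac1{12N}\int|\Delta f|^2
 +\frac1{360}\sum_j\int|\partial_j^3f|^2 .
\]
The last term is $O(1)$. On $2R<r<\ell$ we have
$|\Delta f|\ge\kappa_Nr^{-2}h\ge cr^{-N/2}$. With \eqref{eq:zero} this yields
\[
 \cE_N[f]-\sum\mathcal Vf^2\le-c\log\ell+O(1).
\]

\emph{The case $N=4$.} Now $h=\Phi(s/\ell^2)$ and $F_j\in C^{1,1}$. For
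$r>2R+1$,
\[
 |D^2F_j|\le C\ell^{-4}(1+r/\ell)^{-8}+C\ell^{-3}\ind_{\{|r-\ell|\le1\}},
\]
while $D^2F_j=O(1)$ for $r\le2R+1$. The midpoint rule on unit cubes gives
$\cE_4[f]=\sum_j\int F_j+O(1)\le\int|\nabla f|^2+O(1)$. For the potential
term, partial summation gives
\[
 \sum V_\ell f^2-\int V_\ell f^2
 =\frac\beta{\ell^2}\Phi(1)^2P_4(\ell^2)
 -\frac\beta{\ell^4}\int_0^{\ell^2}P_4(x)\,(\Phi^2)'(x/\ell^2)\dd x+O(1).
\]
The middle term is $O(1)$, by another integration by parts and
Lemma~\ref{lem:count}. Hence, by \eqref{eq:zero},
\[
 \cE_4[f]-\sum V_\ell f^2\le-\beta\Phi(1)^2\frac{P_4(\ell^2)}{\ell^2}+O(1).
\]
The last assertion of Lemma~\ref{lem:count} completes the proof.
\end{proof}

\subsection{Infinitely many scales}

The allowance $\Lambda\ell^{-2}$ in Lemma~\ref{lem:single} is exactly what is
needed to add a new well to those already placed.

\begin{proposition}\label{prop:counter}
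For every $N\ge4$ there is a Hardy weight $W\ge\kappa_N/s$ for which
\eqref{eq:latt} is violated outside every ball. For $N\ge5$ it can be taken
completely monotone.
\end{proposition}

\begin{proof}
We choose $\theta_k\in(0,1)$ and $\ell_k\ge2^k$ inductively. Suppose that
\[
 A=T\Bigl[\sum_{i<k}\theta_iV_{\ell_i}\Bigr]\quad\text{satisfies}\quad\|A\|<1;
\]
for $k=1$ we have $A=0$. The operator $T[V_\ell]$ is the translate of $T[V]$ by
$\log\ell$. Write it as $\Pi_\ell+T'_\ell$, where $\Pi_\ell$ is the projection
onto the normalized translate $y_\ell$ of $y$. Then $T'_\ell\ge0$, its norm is
a constant less than one, and $T'_\ell\to0$ strongly. Since $A$ is compact,
$\|AT'_\ell\|=\|T'_\ell A\|\to0$. Put $S=A+T'_\ell$. For each fixed $j$,
\[
 \|S\|^j=\|S^j\|\le\|A\|^j+\|T'_\ell\|^j+o(1).
\]
Hence $\|S\|\le1-\eta$ for some $\eta>0$ and all large $\ell$.

Since $y_\ell(t)\le Ce^t/\ell$, we have
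$\langle y_\ell,Sy_\ell\rangle=\langle y_\ell,Ay_\ell\rangle=O(\ell^{-2})$.
So there is $\Lambda\ge1$, independent of $\ell$, with
\[
 \langle y_\ell,(1-S)^{-1}y_\ell\rangle
 \le1+\eta^{-1}\langle y_\ell,Sy_\ell\rangle\le1+\Lambda\ell^{-2}.
\]
Put $\theta=1-\Lambda\ell^{-2}$. Then
$\theta\langle y_\ell,(1-S)^{-1}y_\ell\rangle<1$, which means that
$\|S+\theta\Pi_\ell\|<1$. It follows that $\|A+\theta T[V_\ell]\|<1$ for all
large $\ell$. Among these choose $\ell_k\ge2^k$ by Lemma~\ref{lem:single} with
$R=k$, and let $\theta_k$ be the corresponding $\theta$.

Now set
\[
 W=\frac{\kappa_N}s+\sum_{k\ge1}\theta_kV_{\ell_k}.
\]
The series converges uniformly, and $W$ is a Hardy weight by monotone
convergence. It is completely monotone if $N\ge5$. For each $k$, the function
supplied by Lemma~\ref{lem:single} is supported in $\{|n|>k\}$ and violates
\eqref{eq:latt}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:threshold}]
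Parts (i) and (ii) of Theorem~\ref{thm:main} were proved in Section~3.
Theorem~\ref{thm:threshold}(i) is Proposition~\ref{prop:mono3} when $N=3$. For
$N\ge4$ it follows from Proposition~\ref{prop:above}, because \eqref{eq:K} shows
that $W_R=W$ for $s\ge KR^2/\kappa$. If $0\le\kappa\le\kappa_N$, then $N\ge4$.
Proposition~\ref{prop:counter} therefore gives both
Theorem~\ref{thm:threshold}(ii) and Theorem~\ref{thm:main}(iii).
\end{proof}

\section{A spectral consequence and remaining questions}

For a Hardy weight $W$ on $\R^N$, let $\mathfrak n(W)$ be the number of negative
eigenvalues of $L-W(|n|^2)$ on $\ell^2(X_N)$, with the Dirichlet condition at
the origin. The Euclidean operator is nonnegative, so each of these
eigenvalues is produced by the discretization.

\begin{corollary}
\begin{enumerate}
\item[(i)] On completely monotone Hardy weights, $\mathfrak n$ vanishes if
$N=3$, is bounded if $N=4$, and takes the value $\infty$ if $N\ge5$.
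\item[(ii)] Let $0\le\kappa\le A_N$. On Hardy weights $W\ge\kappa/s$,
$\mathfrak n$ is bounded if $\kappa>N(N-4)/4$, and takes the value $\infty$
otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:K} the potential is compact, so the negative spectrum is discrete.
If \eqref{eq:latt} holds for functions supported outside a ball, the min--max
principle bounds $\mathfrak n(W)$ by the number of lattice points in that ball.
If it fails outside every ball, there are infinitely many functions of negative
energy whose supports are disjoint and nonadjacent. Hence
$\mathfrak n(W)=\infty$.
\end{proof}

Two questions about the finite exceptional sets remain. We have not proved that
one may take $R_0=0$ in Theorem~\ref{thm:main}(ii), although this is true for
the inverse-square weight by \cite{Lizama}. By
Propositions~\ref{prop:reduction} and \ref{prop:N4}, it would follow from the
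inequality $U_a\le H_a$ on $X_4$ for $a>a_0$. We also do not know whether
Theorem~\ref{thm:main}(i) holds for all nonincreasing weights on $\R^3$, that
is, whether the ball in Proposition~\ref{prop:mono3} can be reduced to the
origin.

\end{document}
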